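\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathbb{X}}

\begin{document}
\title[A non-commutative uniform Banach group]{A short construction of a non-commutative uniform Banach group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benyamini and Lindenstrauss record the problem of whether a uniform Banach group can be non-commutative. The main theorem of Doucha's paper arXiv:1504.05841 asserts that there is an example with a dense free subgroup in which the metric of the norm is bi-invariant. We show that this assertion is false: bi-invariance forces the group law to be vector addition.

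We then give a short explicit proof of the same statement with bi-invariance required only up to a constant factor. In particular, non-commutative uniform Banach groups do exist. Ours is modeled on $L_1[0,1]$.
\end{abstract}
\maketitle

\section*{Introduction}
Suppose that a Banach space carries a second group law, with unit $0$, whose multiplication and inversion are uniformly continuous in the norm. The resulting object is called a \emph{uniform Banach group}. The notion comes from Enflo's work \cite{Enf} on Hilbert's fifth problem in infinite dimensions. Whether the second law can be non-commutative is asked in \cite[Chapter 17]{BL} and in \cite{PW}.

Doucha \cite[Theorem 0.1]{Do} states that some infinite-dimensional separable Banach space has a group law with unit $0$ which is invariant with respect to the norm and has $F_\infty$, the free group of countably infinite rank, as a dense subgroup. He deduces that a non-commutative uniform Banach group exists. As his abstract and proof make explicit, invariance means that
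\begin{equation}\label{exact}
\|axb-ayb\|=\|x-y\|\qquad\text{for all }a,b,x,y.
\end{equation}
\emph{In this form the theorem is false}, because of the following observation.

\begin{prop}\label{rigid}
Let a Banach space have a group law with unit $0$. If multiplication is uniformly continuous and all left translations are isometries, then $xy=x+y$ for all $x,y$. In particular, \eqref{exact} implies that $xy=x+y$.
\end{prop}

So the statement of \cite{Do} cannot be proved as it stands. Our main result keeps all of its other conclusions and obtains \eqref{exact} up to a constant.

\begin{thm}\label{main}
There are an infinite-dimensional separable Banach space $\X$, a group law on $\X$ with unit $0$, and a constant $C$ such that $F_\infty$ is a dense subgroup of $\X$ and
\begin{equation}\label{lip}
C^{-1}\|x-y\|\le\|axb-ayb\|\le C\|x-y\|\qquad\text{for all }a,b,x,y\in\X.
\end{equation}
Multiplication and inversion are Lipschitz, so $\X$ is a non-commutative uniform Banach group.
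\end{thm}

Thus $\sup_{a,b}\|axb-ayb\|$ is an exactly bi-invariant metric on $\X$, within a factor $C$ of the norm metric. Proposition \ref{rigid} excludes $C=1$. We know of no other proof that a non-commutative uniform Banach group exists, and we use no result of \cite{Do}.

One could also read ``invariant'' as ``left-invariant''. The existence statement of \cite{Do} is then true, and we prove it in Proposition \ref{left}. By Proposition \ref{rigid}, however, no such example is a uniform Banach group.

\section{Preliminaries}
Banach spaces are real. We begin with the obstruction. It rests on the Mazur--Ulam theorem \cite{MU}: a surjective isometry between real normed spaces is affine.

\begin{proof}[Proof of Proposition \ref{rigid}]
The map $y\mapsto xy$ is a surjective isometry sending $0$ to $x$. Hence $xy=x+L_xy$ with $L_x$ linear. By uniform continuity there is $\delta>0$ such that $\|zy-y\|\le1$ for all $y$ whenever $\|z\|\le\delta$. For such $z$, the linear map $L_z-I$ has norm at most $1+\delta$ at every point of the space, so it vanishes. Thus $zy=z+y$.

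Given any $x$, take $z=x/n$ with $\|z\|\le\delta$. Iterating gives $z^ny=x+y$ for all $y$, and the case $y=0$ shows that $z^n=x$. Hence $xy=x+y$.

Finally, \eqref{exact} gives $\|xy-x'y'\|\le\|x-x'\|+\|y-y'\|$, so it implies both hypotheses.
\end{proof}

The construction needs two standard facts. Products of metric spaces carry the sum metric, and $M\sim N$ means that there is a bi-Lipschitz bijection $M\to N$ taking $0$ to $0$.

\begin{fact}\label{split}
Let $p:M\to N$ be a Lipschitz homomorphism between abelian groups with invariant metrics. If $p$ has a Lipschitz right inverse $r$ with $r(0)=0$, then $M\sim\ker p\times N$, with constants depending only on those of $p$ and $r$.
\end{fact}
\begin{proof}
The maps $x\mapsto(x-r(px),px)$ and $(k,y)\mapsto k+r(y)$ are Lipschitz and inverse to each other.
\end{proof}

Let $\T=\R/\Z$, and let $\D=\{0,\frac12\}$ be its subgroup of order two. For a sequence $x$ we write $x_{<i}=(x_1,\dots,x_{i-1})$.

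\begin{fact}\label{bits}
A group of order $2^d$ can be identified with the set $\D^d$ so that the unit is $0$ and, for suitable functions $p_i$,
\begin{equation}\label{triangular}
(xy)_i=x_i+y_i+p_i(x_{<i},y_{<i}).
\end{equation}
\end{fact}
\begin{proof}
Use induction on $d$. Choose a central subgroup $Z\cong\D$ and a set-theoretic section $r$ of the quotient map by $Z$, with $r(1)=1$. Each element is uniquely of the form $r(u)z$ with $z\in Z$. Give it the coordinates of $u$, followed by $z$. Since $r(u)z\cdot r(v)z'=r(uv)\,c(u,v)zz'$ for some $c(u,v)\in Z$, formula \eqref{triangular} holds for the last coordinate too.
\end{proof}

\subsection{Outline of the proof and its sources}
We introduce a norm on measurable functions for which circle-valued functions can be lifted to real-valued ones in a Lipschitz way. Fact \ref{split} then splits off a group of $\D$-valued functions from a Banach space. We use a sequence of such functions as the coordinates of a function with values in a product of finite $2$-groups, and multiply pointwise.

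The ingredients have precedents. Fact \ref{split} is the device of Aharoni and Lindenstrauss \cite{AL}. Lifting a circle-valued map one increment at a time is an idea of Bourgain, Brezis and Mironescu \cite{BBM}; see \cite{MRS} for Besov spaces, on which our norm is modeled. Averaging over the point at which the circle is cut appears in D\'avila and Ignat \cite{DI}. Groups of functions under pointwise multiplication, metrized by an integral, go back to Hartman and Mycielski \cite{HM}. The closest recent result we know is due to Peng, Xie and Yang \cite{PXY}, who use rounding along a filtration to retract the $[0,1]$-valued functions in $L_2$ onto the indicator functions in a uniformly continuous way.

\subsection{Notation for groups of functions}
Give $\Omega=[0,1]^\N$ the product of Lebesgue measures. Fix a measure-preserving map $\tau:[0,1]\to\Omega$, for instance by distributing the binary digits of a number among infinitely many numbers.

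Let $S$ be a standard probability space. We consider measurable functions on $S\times\Omega$, modulo null sets, with values in one of the groups $K=\R,\Z,\T,\D$. Put $\|f\|_1=\int|f|$, where on $\T$ and $\D$ the symbol $|\cdot|$ denotes the distance to $0$. A function has \emph{level} $n\ge0$ if it depends only on $s\in S$ and $\omega_1,\dots,\omega_n$. Define
\[
(P_nf)(s,\omega)=f\bigl(s,\omega_1,\dots,\omega_n,\tau(\omega_{n+1})\bigr),\qquad n\ge0 .
\]
The substitution preserves measure, so $P_n$ is well defined, additive, and preserves $\|\cdot\|_1$. The function $P_nf$ has level $n+1$, and $P_nf=f$ if $f$ has level $n$.

Let $B(K)$ be the abelian group of $K$-valued functions for which
\[
\|f\|=\|f\|_1+\sum_{n\ge0}2^n\|f-P_nf\|_1
\]
is finite, with the invariant metric $\|f-g\|$. If $f$ has level $n$, only the first $n$ terms of the series can be non-zero, so
\begin{equation}\label{level}
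\|f\|_1\le\|f\|\le(2^{n+1}-1)\|f\|_1 .
\end{equation}
In particular, $\|f\|=\|f\|_1$ at level $0$.

The map $f\mapsto\bigl(f,(2^n(f-P_nf))_{n\ge0}\bigr)$ is a linear isometry of $B(\R)$ onto a closed subspace of the $\ell_1$-sum of countably many copies of $L_1(S\times\Omega)$. Hence $B(\R)$ is a separable Banach space. It is infinite-dimensional by \eqref{level}.

\section{The proof of Theorem \ref{main}}

\subsection{Lifting from the circle}

\begin{lem}\label{absorb}
We have $B(\R)\sim B(\R)\times B(\D)$, with constants independent of $S$.
\end{lem}
\begin{proof}
Reduction modulo $1$ is a $1$-Lipschitz homomorphism $q:B(\R)\to B(\T)$ with kernel $B(\Z)$. We construct a Lipschitz right inverse.

Put $\Delta_0=P_0$ and $\Delta_n=P_n-P_{n-1}$ for $n\ge1$, so that $\Delta_nu$ has level $n+1$. For $u$ of finite norm, the definition of the norm and the triangle inequality give
\begin{equation}\label{telescope}
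u=\sum_{n\ge0}\Delta_nu\quad\text{in }\|\cdot\|_1,\qquad\sum_{n\ge0}2^n\|\Delta_nu\|_1\le3\|u\| .
\end{equation}
Write $\{a\}\in[0,1)$ for the representative of $a\in\T$. For $u\in B(\T)$ set
\[
h_n(u)=\{\Delta_nu+\omega_{n+2}\}-\omega_{n+2}.
\]
This is a real function of level $n+2$ which equals $\Delta_nu$ modulo $1$. Also $h_n(0)=0$.

Let $a,b\in\T$ and $\delta=\{a-b\}$. As $t$ runs over $[0,1]$, the difference $\{a+t\}-\{b+t\}$ equals $\delta$ on a set of measure $1-\delta$, and $\delta-1$ elsewhere. Therefore
\[
\int_0^1\bigl|\{a+t\}-\{b+t\}\bigr|\,dt=2\delta(1-\delta)\le2|a-b| .
\]
Since $\Delta_nu$ and $\Delta_nv$ do not depend on $\omega_{n+2}$, integrating first in that variable gives $\|h_n(u)-h_n(v)\|_1\le2\|\Delta_n(u-v)\|_1$. By \eqref{level} and \eqref{telescope},
\[
\sum_{n\ge0}\|h_n(u)-h_n(v)\|\le\sum_{n\ge0}2^{n+4}\|\Delta_n(u-v)\|_1\le48\|u-v\| .
\]
Taking $v=0$ shows that $\lambda(u)=\sum_nh_n(u)$ converges in $B(\R)$. The map $\lambda$ is $48$-Lipschitz, $\lambda(0)=0$, and $q(\lambda(u))=u$ by \eqref{telescope}.

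Next, $u\mapsto2u$ is a $2$-Lipschitz endomorphism of $B(\T)$ with kernel $B(\D)$. It has the Lipschitz right inverse $u\mapsto q(\frac12\lambda(u))$. Applying Fact \ref{split} to $q$ and to this endomorphism, we get
\[
B(\R)\sim B(\Z)\times B(\T)\sim B(\Z)\times B(\T)\times B(\D)\sim B(\R)\times B(\D).\qedhere
\]
\end{proof}

\subsection{The non-commutative group}
By Sanov's theorem \cite{Sa}, the matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group of rank two. We may therefore view $F_\infty$ as a group of integer matrices congruent to the identity modulo $2$. For $n\ge1$, let $\Gamma_n$ be the group of $2\times2$ matrices over $\Z/2^{n+1}\Z$ that are congruent to the identity modulo $2$. It has order $16^n$. The reduction maps $\pi_n:F_\infty\to\Gamma_n$ satisfy
\begin{equation}\label{residual}
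w\ne1\quad\Longrightarrow\quad\pi_n(w)\ne1\text{ for all large }n .
\end{equation}

Let $\Gamma=\prod_n\Gamma_n$. Apply Fact \ref{bits} to each $\Gamma_n$ and list the resulting blocks of coordinates one after another. This identifies $\Gamma$ with $\D^\N$ so that \eqref{triangular} holds for every $i$. It follows by induction on $i$ that $(x^{-1})_i-x_i$ is a function of $x_{<i}$.

For $i\ge1$, let $B_i(K)$ be the group $B(K)$ formed with $S=\Omega^{i-1}$, a single point when $i=1$. Its elements are functions on $\Omega^i$. We regard them as functions on $\Omega^\N$ depending on the first $i$ factors. Then:
\begin{itemize}
\item[$(*)$] a $\D$-valued function $h$ of finitely many elements of $\bigcup_{j<i}B_j(\D)$ has level $0$ in $B_i(\D)$, so its norm there is $\|h\|=\|h\|_1\le\frac12$.
\end{itemize}
Define
\[
G=\Bigl\{(x_i)_{i\ge1}:x_i\in B_i(\D),\ \sum_i2^{-i}\|x_i\|<\infty\Bigr\},
\]
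with the metric $\rho(x,y)=\sum_i2^{-i}\|x_i-y_i\|$. An element of $G$ is a function from $\Omega^\N$ to $\D^\N=\Gamma$, and all constant functions belong to $G$.

\begin{lem}\label{group}
$G$ is a group under the pointwise multiplication of $\Gamma$, and $\rho(axb,ayb)\le2\rho(x,y)$ for all $a,b,x,y\in G$.
\end{lem}
\begin{proof}
By $(*)$, the functions $(xy)_i-x_i-y_i$ and $(x^{-1})_i-x_i$ lie in $B_i(\D)$ and have norm at most $\frac12$. So $G$ is closed under products and inverses.

Using \eqref{triangular} twice, we have
\[
(axb)_i-(ayb)_i=x_i-y_i+h_i,
\]
where $h_i$ is a function of $a_{<i},b_{<i},x_{<i},y_{<i}$ that vanishes wherever $x_{<i}=y_{<i}$. As all these functions are $\D$-valued, $|h_i|\le\sum_{j<i}|x_j-y_j|$ pointwise. By $(*)$,
\[
\sum_i2^{-i}\|h_i\|\le\sum_i2^{-i}\sum_{j<i}\|x_j-y_j\|_1=\sum_j2^{-j}\|x_j-y_j\|_1\le\rho(x,y),
\]
and the inequality follows.
\end{proof}

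\subsection{The Banach space and its dense free subgroup}
Let $\X$ be the space of sequences $(f_i)_{i\ge1}$ with $f_i\in B_i(\R)$ and finite norm $\sum_i2^{-i}\|f_i\|$. It is an infinite-dimensional separable Banach space. Applying Lemma \ref{absorb} in each coordinate gives a bijection
\[
\Phi:\X\to\X\times G,\qquad\Phi(0)=(0,1),
\]
such that $\Phi$ and $\Phi^{-1}$ are $L$-Lipschitz for some $L$.

Give $\X$ the group law that makes $\Phi$ an isomorphism onto the direct product of $(\X,+)$ and $G$. Its unit is $0$. Lemma \ref{group} yields the upper bound in \eqref{lip} with $C=2L^2$. The lower bound follows by applying the upper one with $a^{-1}$ and $b^{-1}$. Moreover,
\begin{gather*}
\|xy-x'y'\|\le C\|x-x'\|+C\|y-y'\|,\\
\|x^{-1}-y^{-1}\|=\|x^{-1}yy^{-1}-x^{-1}xy^{-1}\|\le C\|x-y\|,
\end{gather*}
so the group operations are Lipschitz.

It remains to find a dense copy of $F_\infty$ in $\X\times G$. This space is homeomorphic to $\X$, so it has no isolated points and contains a dense sequence $(f^k,x^k)_{k\ge1}$. Let $e_1,e_2,\dots$ be free generators of $F_\infty$, and let $c^k\in G$ be the constant function with value $(\pi_n(e_k))_n\in\Gamma$. Define $y^k\in G$ by
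\[
y^k_i=x^k_i\quad(i\le N_k),\qquad y^k_i=c^k_i\quad(i>N_k).
\]
Then $\rho(x^k,y^k)$ is a tail of the convergent series $\rho(x^k,c^k)$, so we can choose $N_k$ to make it less than $1/k$. The sequence $(f^k,y^k)$ is then dense as well.

Let $w\ne1$ be a word in $e_1,\dots,e_m$. For large $n$, the block of coordinates belonging to $\Gamma_n$ lies beyond $N_1,\dots,N_m$. The $\Gamma_n$-component of $w(y^1,\dots,y^m)$ is then the constant $\pi_n(w)$, which is non-trivial for large $n$ by \eqref{residual}. Hence the elements $(f^k,y^k)$ freely generate a dense subgroup. This proves Theorem \ref{main}.\qed

\section{Concluding discussion and questions}
In view of Proposition \ref{rigid}, we point out a gap in \cite[Section 2.2]{Do}. There a metric and a norm are built alternately on increasing finite sets, each as the largest function satisfying certain inequalities. Each is said to extend its predecessor because the predecessor satisfies those inequalities too. But the predecessor is defined only on a subset of the new domain, so maximality does not apply to it.

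\subsection{The underlying space}
The space $\X$ is isomorphic to $L_1=L_1[0,1]$, so Theorem \ref{main} holds for $L_1$ itself, with another constant.

Indeed, by \eqref{telescope} the operator $f\mapsto(2^n\Delta_nf)_n$ maps $B(\R)$ boundedly into the $\ell_1$-sum over $n$ of the $L_1$-spaces of functions of level $n+1$. By \eqref{level}, it has the bounded left inverse $(g_n)\mapsto\sum_n2^{-n}g_n$. The bounds do not depend on $S$, so $\X$ is isomorphic to a complemented subspace of $\ell_1(L_1)\cong L_1$. Conversely, the functions of level $0$ in $B_2(\R)$ form a copy of $L_1$, complemented by integration over the last factor of $\Omega^2$. Pe\l czy\'nski's decomposition method \cite[Theorem 2.2.3]{AK} says that if two Banach spaces are isomorphic to complemented subspaces of each other, and one is isomorphic to its own $\ell_1$-sum, then they are isomorphic. Hence $\X\cong L_1$.

\subsection{One-sided invariance}
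Exact invariance on one side is possible if uniform continuity is given up. We use the familiar identification of finite-energy paths in a compact Lie group with a Hilbert space; see, for example, \cite{TT}.

\begin{prop}\label{left}
The infinite-dimensional separable Hilbert space has a topological group law with unit $0$ for which all left translations are isometries and $F_\infty$ is a dense subgroup.
\end{prop}
\begin{proof}
Let $H=L_2([0,1];\mathfrak{so}(3))$, where matrices carry the Hilbert--Schmidt norm $|\cdot|$. For $a\in H$, let $g_a$ solve $g'=ag$, $g(0)=I$. Then $a\mapsto g_a$ is a bijection onto the group of absolutely continuous paths in $SO(3)$ that start at $I$ and have square-integrable derivative. Its inverse is $g\mapsto g'g^{-1}$. The pointwise product of paths corresponds to the operations
\[
a\cdot b=a+g_a\,b\,g_a^{-1},\qquad a^{-1}=-g_a^{-1}a\,g_a .
\]
So left translations are isometries. From $(g_a^{-1}g_b)'=g_a^{-1}(b-a)g_b$ we get $\sup_t|g_a(t)-g_b(t)|\le\|a-b\|$, so both operations are continuous.

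By Hausdorff's classical theorem $SO(3)$ contains a free group of rank two, and hence a copy of $F_\infty$. Write its free generators as $\exp Y_k$ with $Y_k\in\mathfrak{so}(3)$. Take a dense sequence $(a_k)$ in $H$. Redefine $a_k$ to equal $Y_k$ on an interval $[0,\varepsilon_k]$ so short that $a_k$ moves by less than $1/k$. The sequence stays dense. For a word $w\ne1$ in $m$ letters, the path corresponding to $w(a_1,\dots,a_m)$ agrees near $t=0$ with $w(\exp tY_1,\dots,\exp tY_m)$. This function of $t$ is real-analytic and differs from $I$ at $t=1$, so it is not identically $I$ near $0$. Thus the $a_k$ generate freely.
\end{proof}

Proposition \ref{rigid} and Theorem \ref{main} leave the following unanswered.

\begin{question}
Is there, for every $C>1$, a non-commutative group law with unit $0$ on some Banach space that satisfies \eqref{lip}?
\end{question}

\begin{question}
Can a non-commutative group law on a Hilbert space satisfy \eqref{lip} for some $C$?
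\end{question}

\end{document}
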